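\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\CH}{\mathcal H}
\newcommand{\CB}{\mathcal B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CV}{\mathcal V}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gc}{\mathfrak c}
\newcommand{\ga}{\mathfrak a}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

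\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Irreversible quantum graphs with many particles]
{Irreversible quantum graphs with many particles: asymptotic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ interacting particles on an arbitrary finite metric graph, with or
without leads, coupled at $K$ vertices to oscillators as in Smilansky's model. For
all $N$ and $K$, and with finitely many critical values of each coupling constant
excluded, we prove asymptotic completeness and the absence of singular continuous
spectrum. In each scattering channel some oscillators capture groups of particles
and accelerate exponentially, some bound clusters leave along the leads, and the
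rest of the system settles in a bound state on the graph cut at the capturing
vertices. The case $K=0$ gives asymptotic completeness for the short-range $N$-body
problem on a metric graph.
\end{abstract}

\maketitle

\section{Introduction}

Smilansky \cite{SM} proposed the ``irreversible quantum graph'' in order to show that
a very small environment can make a quantum motion irreversible. A particle moves on
a metric graph $\G$, and the environment consists of $K$ oscillators
$\frac{\nu_k^2}2(-\p_{q_k}^2+q_k^2)$. The $k$-th oscillator acts on the particle
through the point potential $\alpha_kq_k\delta_{o_k}$ at a vertex $o_k$.

The spectral theory for $K=1$ was developed by Solomyak and Naboko, see \cite{S,NS}.
Above a critical value of the coupling the absolutely continuous (a.c.) spectrum is
the whole real line, even when $\G$ is compact. Evans and Solomyak \cite{ES1,ES2}
treated $K=2$, $\G=\R$. They found the a.c. part of the operator by the trace class
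method, and expected their argument to extend to any $K$ and to many other graphs.
That method gives no information on the singular continuous spectrum. The dynamics
behind the transition was found by Guarneri \cite{Gu}: for $K=1$ the energy of the
oscillator grows exponentially and the particle collapses onto the vertex. He also
argued, without a proof, that several oscillators should act as a device measuring
the position of the particle.

These papers concern one particle. Graphs carrying several interacting particles have
a literature of their own, surveyed in \cite{BK}. There, even without oscillators,
the scattering results known to us are restricted to explicitly solvable models and
to two particles with a localized interaction; see \cite{MP,EK} and, for discrete
graphs, \cite{KB}. By contrast, in Euclidean space the short-range $N$-body problem
was solved by Sigal and Soffer \cite{SS}, and other proofs were given by Graf
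\cite{Gr} and Yafaev \cite{Ya}.

In this paper we describe the long-time behaviour of every state, for any finite
graph, any number $K$ of oscillators and any number $N$ of particles with short-range
pair potentials. Several oscillators may run away simultaneously, each carrying its
own group of particles and having its own exponential rate. Each of them imposes a
Dirichlet condition on the other particles, so that the dynamics cuts the graph. The
threshold of irreversibility is the one-particle threshold divided by $\sqrt N$.
Hence an arbitrarily weak coupling is irreversible if there are enough particles. For
each oscillator there are $N$ critical values of the coupling, which we do not treat.

\smallskip
Let us outline the proof. The usual $N$-body methods rely on the fact that the total
energy bounds the kinetic energy. Here this fails, since a runaway oscillator with
its particles can have any energy, positive or negative, and could in principle keep
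heating the other particles. Our main estimate (Section \ref{energy}) excludes this.
We construct a non-negative substitute for the energy, which measures the distance
from the outgoing motion, and show that it grows more slowly than any exponential.
The sign of one boundary term is decisive: a deepening well can only lower the energy
of the particles which it has not captured. A second estimate (Section \ref{virial})
comes from a scaling symmetry of the model. It shows that the oscillators spend
little time at intermediate amplitudes.

With these estimates the capturing oscillators are split off in Section
\ref{capture}, by an argument in the spirit of Enss \cite{En}. The escaping clusters
are split off in Section \ref{leads}. There we follow the scheme of Deift and Simon
\cite{DS} and use convex functions as Graf and Yafaev do, but our observables must be
made bounded without the help of the energy. Finally, in Section \ref{end} we show
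that what remains is a superposition of eigenvectors. For this we use time-averaged
density matrices in place of the Mourre estimate.

\smallskip
Scalar products and forms are antilinear in the first argument, and
$B[\psi]=\la\psi,B\psi\ra$. We write $\la s\ra=(1+s^2)^{1/2}$, and $\one(\cdot)$
denotes an indicator function. We fix a smooth even function $\theta$,
non-increasing on $\R_+$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We put
$\zeta(s)=(1-\theta(s))\one(s>0)$. The letters $c,C$ denote positive constants.

\section{Statement of the problem. Results}

\subsection{The operator $H$.}
Let $\G$ be a connected metric graph with finitely many edges. Its infinite edges, if
there are any, are called \emph{leads}. Let $o_1,\dots,o_K$, $K\ge0$, be distinct
vertices, of degrees $d_k$. We impose the Kirchhoff condition at each $o_k$ and
arbitrary local self-adjoint conditions at the other vertices. The form $\gt_0[u]$ of
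the Laplacian is then $\|u'\|^2$ plus a Hermitian form in the boundary values at the
other vertices. Its domain $H^1_\G$ is a closed subspace of the edgewise Sobolev
space, see \cite{Ku}. Inserting vertices of degree two, we may assume that no lead
starts at a point $o_k$. On a lead, $\rho(x)$ is the distance from $x$ to its initial
vertex. On the other edges $\rho=0$.

For $\bq=(q_1,\dots,q_K)\in\R^K$ put
\[
\gt_\bq[u]=\gt_0[u]-\sum_kd_kb_kq_k|u(o_k)|^2,\qquad b_k>0,
\]
and let $t_\bq$ be the corresponding operator. In $\CH=L^2(\G^N\times\R^K)$ we study
\begin{equation}\label{H}
H=\sum_{j=1}^N(t_\bq)_{x_j}+\frac12\sum_{k=1}^K(p_k^2+\omega_k^2q_k^2)+V,
\qquad p_k=-i\p_{q_k},\quad\omega_k>0.
\end{equation}
The normalization of the introduction reduces to this one by the substitution
$q_k\mapsto-\nu_kq_k$, with $\omega_k=\nu_k^2$ and $d_kb_k=\alpha_k\nu_k$. The real
potential is
\[
V=\mathrm{const}+\sum_jV_j(x_j)+\sum_{i<j}V_{ij}(\dist(x_i,x_j)).
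\]
We assume that the functions $V_{ij}\in C^2(\R)$ are even and that, for some
$\mu\in(0,1/2]$,
\begin{equation}\label{sr}
|V_{ij}^{(l)}(s)|\le C\la s\ra^{-1-\mu-l},\qquad l=0,1,2.
\end{equation}
The functions $V_j$ are Lipschitz on $\G$. On each lead they are of class $C^2$ and
satisfy \eqref{sr}.

Put $r=(1+|\bq|^2)^{1/2}$, $\bp=(p_1,\dots,p_K)$ and $\p_j=\p_{x_j}$. Let $Q$ be the
space of functions which belong to $H^1_\G$ in each variable $x_j$ and have finite
norm
\[
\|\psi\|_Q^2=\sum_j\|\p_j\psi\|^2+\|\bp\psi\|^2+\|r\psi\|^2.
\]
The expression \eqref{H} defines a bounded form $\gh$ on $Q$. In general it is not
semibounded in $\CH$.

\begin{thm}\label{sa}
The operator defined by $\gh$ on the set of all $\psi\in Q$ such that
$r^2\psi\in\CH$ and $\gh[\,\cdot\,,\psi]$ is bounded on $\CH$, is essentially
self-adjoint. If $H$ denotes its closure, then $e^{-itH}$ is a strongly continuous
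group on $Q$.
\end{thm}

We write $\psi_t=e^{-itH}\psi$ and $\CH_E=\Ran\one(|H|\le E)$.

\subsection{Channels.}
Choose $s_0>0$ so that the sets $\CB_k=\{x:\dist(x,o_k)<3s_0\}$ are disjoint stars
containing no other vertices. For $q>0$ let $e_{k,q}$ be the normalized positive
multiple of
\[
\theta(s/s_0)e^{-b_kqs},\qquad s=\dist(x,o_k).
\]
For large $q_k=q$ this is an approximate eigenfunction of $t_\bq$ with eigenvalue
$-b_k^2q^2$. So an oscillator which carries $n$ particles moves in the potential
$\frac12(\omega_k^2-2nb_k^2)q^2$. For $n=1$ this is the picture given in
\cite{SM,Gu}. From now on we assume that the coupling is \emph{non-critical}:
\begin{equation}\label{nc}
2nb_k^2\ne\omega_k^2,\qquad1\le n\le N,\quad1\le k\le K.
\end{equation}
In the original parameters this means $\alpha_k\ne\nu_kd_k/\sqrt{2n}$. Put
\[
\g_k(n)=\bigl(\max(2nb_k^2-\omega_k^2,0)\bigr)^{1/2}.
\]
A set $S$ of particles is called \emph{supercritical for $k$} if $\g_k(|S|)>0$.

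For a non-empty set $C$ of particles on the line, separation of the mean position $y$
gives
\[
-\sum_{j\in C}\p_j^2+\sum_{i<j\in C}V_{ij}(x_i-x_j)=-|C|^{-1}\p_y^2+H^C
\quad\text{in }L^2(\R^C)=L^2(\R,dy)\otimes\CH^C.
\]
If $|C|=1$, then $\CH^C=\mathbb C$ and $H^C=0$.

\begin{defn}
A \emph{channel} $\gc$ consists of the following data.

\noindent1. A set $\CK\subset\{1,\dots,K\}$ and, for $k\in\CK$, a set $S_k$ of
\emph{captured} particles, supercritical for $k$.

\noindent2. An unordered family of $m\ge0$ non-empty sets $C_1,\dots,C_m$ of
\emph{escaping} particles. Each $C_l$ is assigned a lead and an eigenvector
$\varphi_l$ of $H^{C_l}$. All the sets $S_k,C_l$ are disjoint.

\noindent3. An eigenvector $\varphi_0$ of the \emph{residual operator}. This is the
operator \eqref{H} for the remaining particles and oscillators, with the Dirichlet
condition at $o_k$, $k\in\CK$. Its potential is obtained from $V$ by omitting the
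terms which involve escaping particles and putting $x_j=o_k$ for $j\in S_k$.

The eigenvectors are taken from fixed orthonormal eigenbases of the pure point
subspaces. The sum of their eigenvalues is denoted by $E_\gc$.
\end{defn}

Put $\g_k=\g_k(|S_k|)$. For an amplitude $a\in\CH_\gc=L^2(\R_+^\CK\times\R_+^m)$,
extended by zero, define
\begin{equation}\label{U}
\begin{split}
U_\gc(t)a={}&e^{-itE_\gc}\,a\bigl((e^{-\g_kt}q_k)_{k\in\CK},(y_l/t)_{l\le m}\bigr)\,
\varphi_0\\
&\times\prod_{k\in\CK}\Bigl(e^{-\g_kt/2+i\g_kq_k^2/2}\prod_{j\in S_k}e_{k,q_k}(x_j)\Bigr)
\prod_{l=1}^m\Bigl(t^{-1/2}e^{i|C_l|y_l^2/4t}\varphi_l\Bigr).
\end{split}
\end{equation}
Here the coordinates of the cluster $C_l$ are restricted to $\R_+$, which is
identified with its lead. On $\CH_\gc$, with the variables $(z_k,v_l)$, put
\[
H_\gc=E_\gc-i\sum_{k\in\CK}\g_k\bigl(z_k\p_{z_k}+\tfrac12\bigr)
+\tfrac14\sum_l|C_l|v_l^2.
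\]
The channels with $\CK=\emptyset$ and $m=0$ are just the eigenvectors of $H$, and for
them $\CH_\gc=\mathbb C$.

\subsection{Asymptotic completeness.}
Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{sr} and \eqref{nc}. Then for every channel the wave operator
\[
\Omega_\gc=\slim_{t\to+\infty}e^{itH}U_\gc(t)
\]
exists and is isometric, and $e^{-itH}\Omega_\gc=\Omega_\gc e^{-itH_\gc}$. Moreover,
\[
\CH=\bigoplus_\gc\Ran\Omega_\gc.
\]
\end{thm}

The statement for $t\to-\infty$ follows by complex conjugation, which preserves our
class of operators. We also obtain a description of the spectrum.

\begin{thm}\label{spec}
Under the same assumptions:

\noindent{\rm1)} $H$ has no singular continuous spectrum.

\noindent{\rm2)} If $2Nb_k^2>\omega_k^2$ for some $k$, then $\sigma_{a.c.}(H)=\R$.
Otherwise $\sigma_{a.c.}(H)=[\inf E_\gc,\infty)$, where the infimum is over the
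channels with $m\ge1$; this set is empty if $\G$ is compact.

\noindent{\rm3)} Let $\G$ be compact. Then each half-line $(-\infty,E]$ contains
finitely many eigenvalues, counted with multiplicity. If $\psi$ is orthogonal to all
eigenvectors and $\g$ is smaller than every positive $\g_k(n)$, then
$\|\one(|\bq|\le e^{\g t})\psi_t\|\to0$ as $t\to+\infty$.
\end{thm}

The only result of $N$-body theory that we use is the theorem of Sigal and Soffer
\cite{SS} in dimension one, in the form proved in \cite{Gr}; see also
\cite[Chapter 6]{DG}. Combined with the standard asymptotics of the free evolution,
it reads as follows.

\begin{prop}\label{line}
Theorem \ref{main} holds for $\G=\R$ (two leads joined by the Kirchhoff condition),
$K=0$ and $V_j=0$. In this case all particles escape in every channel.
\end{prop}

\section{Auxiliary material}

\subsection{One particle near an oscillator.}
Fix $k$ and omit it from the notation. Let $q=q_k\ge1$, $\kappa=bq$, $e=e_{k,q}$ and
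$\chi=\theta(s/s_0)$. Let $P$ be the projection onto $e$, and let $\|\cdot\|_*$ be
the norm in $H^1(\CB)$. Put
\[
e^1=q\p_qe,\qquad e^2=-\tfrac14\kappa^2s^2e.
\]
Then $e^1\perp e$, and the $l$-th derivatives of $e,e^1,e^2$ in $q$ have norm
$O(q^{-l})$. The functions $e,e^2$ lie in $\Dom t_\bq$. Up to terms exponentially
small in $L^2(\CB)$ and independent of the other components of $\bq$,
\begin{equation}\label{quasi}
e^1=(\tfrac12-\kappa s)e,\qquad(t_\bq+\kappa^2)e=0,\qquad
(t_\bq+\kappa^2)e^2=\kappa^2e^1.
\end{equation}
The next two lemmas hold also for functions with values in a Hilbert space.

\begin{lem}\label{trace}
Let $u\in H^1_\G$, and let $u\perp e$ or $u(o)=0$. Then
\[
d\kappa|u(o)|^2\le\tfrac23\|u'\|^2_{L^2(\CB)}+C\|u\|^2_{L^2(\CB)},\qquad
|\la e,u\ra|+|\la e^1,u\ra|\le Cq^{-1}\|u\|_*.
\]
\end{lem}

\begin{proof}
If $u\perp e$, integration by parts gives
$d\,u(o)=-\int_\CB e^{-\kappa s}(\chi u)'ds$. Since
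$\int_\CB e^{-2\kappa s}ds\le d/2\kappa$, the first inequality follows. It implies
$|u(s)|\le C(\kappa^{-1/2}+s^{1/2})\|u\|_*$, which gives the second.
\end{proof}

Let $\mathcal S$ act on each edge of $\CB$ by odd extension in $s$, followed by
convolution with $q^{1/2}\eta(q^{1/2}s)$. Here $\eta\in C_0^\infty(-s_0,s_0)$ is even
and has integral $1$. Put
\[
G=1-\chi(1-\mathcal S)\chi,\qquad Y=(1-P)G.
\]
Then $G=G^*$, the operator $Y-1$ acts in $L^2(\CB)$, and $\|\p_q^lY\|=O(q^{-l})$. For
$u\in H^1_\G$ the function $Y^*u\in H^1_\G$ vanishes at $o$. The commutator of $Y$
with a Lipschitz function has norm $O(q^{-1/2})$, since the kernels of $P$ and
$\mathcal S$ are concentrated within this distance from the diagonal.

\begin{lem}\label{Y}
Let $u,v\in H^1_\G$, $v(o)=0$, and $u^\perp=(1-P)u$. Then
\begin{gather}
\|(Y-1)v\|+q\|(\p_qY)v\|\le Cq^{-1/2}\|v\|_*,\qquad\|Yv\|_*\le C\|v\|_*,\label{Y1}\\
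\|Y^*u-u^\perp\|\le Cq^{-1/2}\|u^\perp\|_*,\qquad\|Y^*u\|_*\le C\|u^\perp\|_*,
\label{Y2}\\
|\gt_\bq[u,Yv]-\gt_\bq[Y^*u,v]|\le Cq^{-1/4}(\|u^\perp\|_*+\|u\|)\|v\|_*.\label{Y3}
\end{gather}
\end{lem}

\begin{proof}
The odd extension of $\chi v$ is in $H^1(\R)$. So \eqref{Y1} with $G$ in place of $Y$
is a standard property of mollifiers, and Lemma \ref{trace}, applied to $Gv$, gives
\eqref{Y1} itself. The operator $\mathcal S$ commutes with the Dirichlet Laplacian.
Hence, if also $v_1(o)=0$, only terms containing derivatives of $\chi$ remain in
$\gt_\bq[v_1,Gv]-\gt_\bq[Gv_1,v]$. After an integration by parts each of them
contains an undifferentiated factor $(1-\mathcal S)\chi v$ or
$(1-\mathcal S)\chi v_1$. So this difference is $O(q^{-1/2})\|v_1\|_*\|v\|_*$.

Now write $u^\perp=v_1+u^\perp(o)\chi$. We have
$|u^\perp(o)|\le Cq^{-1/2}\|u^\perp\|_*$, $\|(G-1)\chi\|=O(q^{-1/4})$ and
$\|G\chi\|_*=O(q^{1/4})$. This proves \eqref{Y2}. It also proves \eqref{Y3}, because
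by \eqref{quasi} $P$ commutes with $t_\bq$ up to an exponentially small operator in
$L^2(\CB)$.
\end{proof}

\subsection{Weyl calculus.}\label{weyl}
Let $S^m$ be the class of symbols $\beta(q,p)$ on $\R^2$, possibly operator-valued,
with $\|\p^\alpha\beta\|\le C_\alpha\la q\ra^{m-|\alpha|}$. We use the Weyl calculus
for the metric $\la q\ra^{-2}(dq^2+dp^2)$, see \cite[\S\S18.5, 18.6]{Ho}. Operators
with symbols in $S^0$ are bounded, and
\begin{equation}\label{prod}
\Op(\beta)\Op(\beta')-\Op(\beta\beta')\in\Op S^{m+m'-2}\qquad
(\beta\in S^m,\ \beta'\in S^{m'}).
\end{equation}
Let $\Sigma^m$ consist of the scalar symbols in $S^m$ supported in some set
$\{q\ge1,\ |p|\le Cq\}$. Multiplication by the operator $p$ maps $\Op\Sigma^m$ to
$\Op\Sigma^{m+1}$. Functions such as $1/q$ and $e$, which matter only for $q\ge1$,
are extended to symbols on the whole line.

We need the G{\aa}rding inequality in the following form. \emph{If a real symbol
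$\beta$ is bounded below and all its derivatives of order $\ge2$ are bounded, then
$\Op(\beta)$ is bounded below.} Indeed, the anti-Wick quantization of $\beta$ is
bounded below, and it differs from $\Op(\beta)$ by a bounded operator by the
Calder\'on--Vaillancourt theorem. On functions supported in $q\ge0$ it is enough that
$\beta$ be bounded below for $q\ge0$ and that $\beta\ge-C\la q\ra^2$ everywhere. To
see this, add $Cq^2\zeta(-q)$ to $\beta$.

\subsection{Convex functions.}
The following construction is a simple relative of those in \cite{Gr,Ya}.

\begin{lem}\label{convex}
Let $v>0$ and $\emptyset\ne S\subset\{1,\dots,N\}$. There are $\delta,c_0>0$ and
smooth convex functions $M_0,M_1$ on $\R^N$ with the following properties.

\noindent{\rm(a)} $\p_jM_\sigma=0$ if $\xi_j\le v$, and $\p_jM_\sigma=1$ if
$\xi_j\ge2v$. Also, $\p_iM_\sigma=\p_jM_\sigma$ if $|\xi_i-\xi_j|\le\delta$.

\noindent{\rm(b)} On the support of $M_1-M_0$ we have $\xi_i\ge v$ and
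$\xi_i\ge\xi_j+\delta$ for $i\in S$, $j\notin S$.

\noindent{\rm(c)} If $\xi_i\ge2v$ for $i\in S$ and $\xi_j\le v$ for $j\notin S$, then
$M_\sigma=\sum_{i\in S}\xi_i-c_0+\sigma\delta$.
\end{lem}

\begin{proof}
Put $\delta=v/(10N+20)$ and $a_n=2v-10n\delta$. Consider
\[
\max_{S'\subset\{1,\dots,N\}}\Bigl(\sum_{j\in S'}\xi_j-a_1-\dots-a_{|S'|}
+\sigma\delta\one(S'=S)\Bigr).
\]
Suppose that the maximum is attained at $S'$, with $|S'|=n$. Removing or adding one
index, we find that $\xi_i\ge a_n-\delta$ for $i\in S'$ and
$\xi_j\le a_{n+1}+\delta$ for $j\notin S'$. The gradient of the maximum is almost
everywhere the indicator of $S'$. Hence its convolution with an even non-negative
mollifier supported in $[-\delta,\delta]^N$ has the required properties.
\end{proof}

By (a), the functions $\nabla M_\sigma$ and $M_\sigma-\xi\cdot\nabla M_\sigma$ are
locally independent of $\xi_j$ outside $[v,2v]$. So they are bounded together with
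all their derivatives.

\section{Self-adjointness: proof of Theorem \ref{sa}}

We have $|q_k||u(o_k)|^2\le\eps\|u'\|^2+C_\eps r^2\|u\|^2$. Hence for large $C_1$ the
form $\gh[\psi]+C_1\|r\psi\|^2$ is equivalent to $\|\psi\|_Q^2$. Let $L$ be its
operator. For a bounded real Lipschitz function $\lambda(\bq)$,
\begin{equation}\label{ims}
\gh[\lambda\psi]=\re\gh[\lambda^2\psi,\psi]+\tfrac12\||\nabla\lambda|\psi\|^2.
\end{equation}
Taking $\lambda=\min(r,n)$ and letting $n\to\infty$, we obtain
$\|r^2\psi\|+\|r\psi\|_Q\le C\|L\psi\|$ on $\Dom L$. So the operator in the theorem
is $L-C_1r^2$ on $\Dom L$. Its commutator with $L$ is a multiple of
$\bq\cdot\bp+\bp\cdot\bq$, which is bounded as a form on $Q$. The commutator theorem
of Nelson and Faris--Lavine \cite{FL} states that a symmetric operator $H$ on
$\Dom L$ with $\pm i[H,L]\le CL$ is essentially self-adjoint, and that
$e^{itH}Le^{-itH}\le e^{C|t|}L$. A locally bounded, weakly continuous group on $Q$ is
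strongly continuous. This proves the theorem. \qed

\smallskip
We record some consequences. Let $r\lambda$ and $\nabla\lambda$ be bounded and
$\psi\in\Dom H$. By \eqref{ims} and closure, $\lambda\psi\in Q$ and
\begin{equation}\label{wt}
\begin{split}
|\gh[\lambda\psi]|&\le\|\lambda\psi\|\|\lambda H\psi\|+\||\nabla\lambda|\psi\|^2,\\
\|\lambda\psi\|_Q^2&\le C\bigl(\|r\lambda\psi\|^2+\|\lambda H\psi\|^2
+\||\nabla\lambda|\psi\|^2\bigr).
\end{split}
\end{equation}
For $\psi\in Q$ the quantity $\gh[\psi_t]$ is constant, and $i\p_t\psi_t=H\psi_t$ in
the dual of $Q$. Hence $\|\psi_t-\psi\|^2\le C|t|\|\psi\|_Q^2$. Averaging over
$|t|\le2/E$ gives
\begin{equation}\label{loc}
\|\one(|H|>E)\psi\|^2\le CE^{-1}\|\psi\|_Q^2.
\end{equation}
Matrix elements of an operator which, together with its adjoint, preserves the form
spaces can be differentiated along the evolution in the usual way. All commutators
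below are understood as forms.

We call a symmetric form $B$ on $Q$ \emph{admissible} if there are symmetric
operators $B_n$, bounded on $Q$, such that $r^{-1}B_n\to r^{-1}B$ strongly as maps
$Q\to\CH$, and the forms $i[H,B_n]$ converge on $Q$. Their limit is denoted by
$\dot B$. Let $u$ be continuous in $Q$ and solve $\p_tu=-iHu+u^\sharp$, with
$ru^\sharp$ continuous in $\CH$. Passing to the limit in the integrated identity for
$B_n$, we get
\begin{equation}\label{der}
\frac d{dt}B[u]=\dot B[u]+2\re\la u^\sharp,Bu\ra.
\end{equation}

\section{The energy estimate}\label{energy}

\subsection{Distance from the outgoing motion.}
Let $P_{jk}$ be the projection onto $e_{k,q_k}$ in the variable $x_j$ if $q_k\ge1$,
and zero if $q_k<1$. These projections commute. Put
\[
\hat\g_k=\g_k\Bigl(\sum_jP_{jk}\Bigr),\qquad\Pi_k=\one(\hat\g_k>0),\qquad
\psi^{(j)}=\Bigl(1-\sum_kP_{jk}\Bigr)\psi,
\]
\[
\CN(\psi)^2=\|\psi\|^2+\sum_j\|\p_j\psi^{(j)}\|^2
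+\sum_k\Bigl(\|(p_k-\hat\g_kq_k)\psi\|^2+\|q_k(1-\Pi_k)\psi\|^2\Bigr).
\]
Note that $\|\la q_k\ra^{-1}p_k\psi\|\le C\CN(\psi)$ and $\CN(\psi)\le C\|\psi\|_Q$.

\begin{thm}\label{growth}
For every $\eps>0$ we have $\CN(\psi_t)\le C_\eps e^{\eps t}\CN(\psi)$ for all
$\psi\in Q$ and $t\ge0$.
\end{thm}

By \eqref{quasi}, the energy of the $j$-th particle is
$\gt_\bq[\psi^{(j)}]-\sum_kb_k^2\|q_kP_{jk}\psi\|^2+O(\|\psi\|^2)$. The attractive
terms in $\gt_\bq[\psi^{(j)}]$ are controlled by Lemma \ref{trace}. The repulsive
ones occur where $q_k<0$, and there $\Pi_k=0$. Using \eqref{nc}, we find that
\begin{equation}\label{split}
\begin{gathered}
\gh[\psi]=\mathcal T+\tfrac12\sum_k\bigl(\|p_k\psi\|^2-\|\hat\g_kq_k\psi\|^2\bigr)
+O(\|\psi\|^2),\\
\mathcal T\asymp\|\psi\|^2+\sum_j\|\p_j\psi^{(j)}\|^2+\sum_k\|q_k(1-\Pi_k)\psi\|^2.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{coer}
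\|\psi\|_Q^2\le C\Bigl(|\gh[\psi]|+\sum_k\|q_k\Pi_k\psi\|^2+\|\psi\|^2\Bigr).
\end{equation}

\begin{prop}\label{B}
There are $c,C>0$ such that for every small $\eps>0$ one can find an admissible form
$B$ satisfying
\begin{gather}
c\,\CN(\psi)^2-C_\eps\|\psi\|^2\le\gh[\psi]+B[\psi]\le C_\eps\CN(\psi)^2,\label{B1}\\
\dot B[\psi]\le C\eps\,\CN(\psi)^2+C_\eps\|\psi\|^2,\label{B2}\\
\dot B[\psi]\le-c\|\psi\|_Q^2+C_\eps\bigl(\|\bp\psi\|^2+|\gh[\psi]|+\|\psi\|^2\bigr).
\label{B3}
\end{gather}
\end{prop}

Theorem \ref{growth} follows from \eqref{B1}, \eqref{B2} and Gronwall's inequality,
applied to $\gh[\psi_t]+B[\psi_t]+C_\eps\|\psi\|^2$. The rest of the section proves
Proposition \ref{B}. The form $B$ is a sum over the oscillators. We fix $k$ and write
$q,p,\dots$ for $q_k,p_k,\dots$. The sign $\approx$ means equality up to a term
bounded by $C_\eps\|\psi\|\CN(\psi)$. Such terms do not affect
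\eqref{B1}--\eqref{B3}.

\subsection{Components.}
For a set $S$ of particles put
\[
I_S=\zeta(q)\bigotimes_{j\in S}\la e|\otimes\bigotimes_{j\notin S}(1-P),\qquad
\psi_S=I_S\psi,
\]
where $\la e|$ is the scalar product with $e$ in the corresponding variable. Then
$\sum_SI_S^*I_S=\zeta(q)^2$. For $j\in S$, let $I^1_{S,j}$ and $I^2_{S,j}$ be
obtained from $I_S$ by replacing the $j$-th factor with $\la e^1|$ and $\la e^2|$.
Let $V^S$ be $V$ with $x_j=o$ for $j\in S$. Let $H_S$ be the expression \eqref{H} for
the particles outside $S$ and all the oscillators, with the potential
$V^S-|S|\kappa^2$. Since $V$ is Lipschitz, \eqref{quasi} gives
\begin{equation}\label{inter}
\begin{split}
I_SH&=H_SI_S+ip\,(\p_qI_S)+O(1/q),\\
I^2_{S,j}H&=H_SI^2_{S,j}+ip\,(\p_qI^2_{S,j})+\kappa^2I^1_{S,j}+O(1/q).
\end{split}
\end{equation}
The remainders are operator-valued functions of $q$, supported in $q\ge1$. As $H_S$
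is a quadratic polynomial in $q,p$, for $\beta\in\Sigma^m$ we have the exact formula
\begin{equation}\label{exact}
i[H_S,\Op(\beta)]=\Op\bigl(p\p_q\beta+(2|S|b^2-\omega^2)q\p_p\beta\bigr)
+db\sum_{i\notin S}\tau_i^*\Op(\p_p\beta)\tau_i.
\end{equation}
Here $\tau_i$ is the restriction to $x_i=o$. For $u=\psi_S$ or $u=I^2_{S,j}\psi$, and
$i\notin S$, Lemma \ref{trace} and the usual trace inequality give
\begin{equation}\label{tau}
\|q^{1/2}\tau_iu\|^2\le C\CN(\psi)^2,\qquad\|\tau_iu\|^2\le C\|\psi\|\CN(\psi).
\end{equation}

\subsection{The principal part of $B$.}
Choose $\vartheta\in C_0^\infty(\R)$ with $0\le\vartheta\le1$, with
$\vartheta(\sigma)=1$ for $|\sigma|\le3\g_k(N)$, and with
$|\sigma\vartheta'(\sigma)|\le\eps$. Given $S$, put $\g=\g_k(|S|)$, $w=p-\g q$,
$\sigma=p/q$, and
\[
h=\tfrac12(p^2-\g^2q^2),\qquad\beta_S=-\g\,q\,w\,\vartheta(\sigma)\zeta(q)\in\Sigma^2,
\qquad B^0[\psi]=\sum_S\la\psi_S,\Op(\beta_S)\psi_S\ra.
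\]
Thus $\beta_S=0$ unless $S$ is supercritical. For $q\ge2$ we have
$h+\beta_S=\frac12\vartheta w^2+(1-\vartheta)h$. If $|\sigma|\ge3\g$, then
$\frac14w^2\le h\le w^2$. Therefore $\frac14w^2-C_\eps\le h+\beta_S\le w^2+C_\eps$
for $q\ge0$. Since $\p_qI_S=O(1/q)$, we also have
\begin{align*}
\tfrac12\bigl(\|p\psi\|^2-\|\hat\g q\psi\|^2\bigr)+B^0[\psi]&\approx
\tfrac12\|(1-\zeta^2)^{1/2}p\psi\|^2+\sum_S\la\psi_S,\Op(h+\beta_S)\psi_S\ra,\\
\|(p-\hat\g q)\psi\|^2&\approx\|(1-\zeta^2)^{1/2}p\psi\|^2+\sum_S\|w\psi_S\|^2.
\end{align*}
The G{\aa}rding inequality and \eqref{split} now give \eqref{B1} for the sum of the
forms $B^0$ over $k$. Adding a bounded operator will not change this.

For $q\ge2$ a direct calculation gives
\[
(p\p_q+\g^2q\p_p)\beta_S=-\g w^2\bigl(\vartheta-(\sigma+\g)\vartheta'\bigr),\qquad
\p_p\beta_S=-\g q\bigl(\vartheta+(\sigma-\g)\vartheta'\bigr).
\]
So everywhere the first symbol is at most $-\g\zeta\vartheta w^2+2\g\eps w^2+C_\eps$,
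and the second is at most $2\g\eps\la q\ra$. The latter one-sided bound is the sign
property mentioned in the introduction. By \eqref{exact}, \eqref{tau} and the
G{\aa}rding inequality,
\begin{equation}\label{diag}
\la\psi_S,i[H_S,\Op(\beta_S)]\psi_S\ra\le
-\g\la\psi_S,\Op(\zeta\vartheta w^2)\psi_S\ra+C\eps\,\CN(\psi)^2+C_\eps\|\psi\|^2,
\end{equation}
with $C$ independent of $\eps$.

\subsection{Removal of the transitions between components.}
By \eqref{prod}, $\|\la q\ra^{-1}\Op(\beta_S)\psi_S\|\le C_\eps\CN(\psi)$. So the
remainder $O(1/q)$ in \eqref{inter} is negligible, and
\begin{equation}\label{B0}
\dot B^0[\psi]\approx\sum_S\la\psi_S,i[H_S,\Op(\beta_S)]\psi_S\ra
+2\re\sum_S\la\Op(p\beta_S/q)\psi_S,\,q(\p_qI_S)\psi\ra.
\end{equation}
We claim that, up to $O(\|\psi\|^2)$, the last sum consists of terms of the type
\begin{equation}\label{bad}
\la\Op(\beta)\psi_S,I^1_{S,j}\psi\ra,\qquad j\in S,\quad\beta\in\Sigma^2.
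\end{equation}
This is clear when the derivative falls on a factor $\la e|$. The term with $\zeta'$
is bounded. For $i\notin S$ we use $q\p_qP=|e^1\ra\la e|+|e\ra\la e^1|$ in the
variable $x_i$, and move the vectors $|e^1\ra$, $|e\ra$ to the other side of the
scalar product. By \eqref{prod} they commute with $\Op(p\beta_S/q)$ up to bounded
operators. Now $\la e|\psi_S=0$ and $\la e^1|\psi_S=I^1_{S\cup\{i\},i}\psi$. So we
get a term whose real part is that of \eqref{bad} for the set $S\cup\{i\}$.

Each term \eqref{bad} is essentially a time derivative, as in the proof of the
adiabatic theorem \cite{Ka}. Consider the bounded form
\[
\mathcal G[\psi]=\la\Op(\beta/\kappa^2)\psi_S,I^2_{S,j}\psi\ra.
\]
We compute its commutator with $H$ from \eqref{inter} and \eqref{exact}. Since
$\beta/\kappa^2\in\Sigma^0$, the terms with $p\,\p_qI$ and the first term of
\eqref{exact} are bounded. The boundary terms are $\approx0$ by \eqref{tau}. Only the
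term $\kappa^2I^1_{S,j}$ is left, and therefore
\[
\dot{\mathcal G}[\psi]\approx-i\la\Op(\beta)\psi_S,I^1_{S,j}\psi\ra.
\]
Adding to $B^0$ real multiples of finitely many forms $\im\mathcal G$, we cancel the
last sum in \eqref{B0}. Let $B$ be the result, summed over $k$. To see that $B$ is
admissible, multiply each symbol by $\theta(q/n)$. The resulting operators are
bounded on $Q$. Their commutators are given by \eqref{inter} and \eqref{exact}, with
symbols which are bounded in the same classes and converge locally, and so they
converge on $Q$.

We have shown that $\dot B[\psi]$ is bounded above by the sum, over $k$ and $S$, of
the right-hand sides of \eqref{diag}. Since $\zeta\vartheta w^2\ge0$, the G{\aa}rding
inequality gives \eqref{B2}. For $q\ge0$ we also have
$\zeta\vartheta w^2\ge\frac12\g^2q^2-p^2-C$. Hence
\[
\dot B[\psi]\le-c\sum_k\|q_k\Pi_k\psi\|^2+C\|\bp\psi\|^2+C\eps\|\psi\|_Q^2
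+C_\eps\|\psi\|^2.
\]
For small $\eps$, this and \eqref{coer} give \eqref{B3}. \qed

\section{Time spent at intermediate amplitudes}\label{virial}

\begin{prop}\label{shell}
Let $R(t)$ be either a constant $R\ge1$ or $t^{1/4}$. Then for $\psi\in\CH_E$
\[
\int_1^T\|\one(R/2\le r\le4R)\psi_t\|^2dt
\le C_E\Bigl(1+\int_1^TR^{-8}dt\Bigr)\|\psi\|^2,
\]
where $C_E$ does not depend on $R$ and $T$.
\end{prop}

\begin{proof}
Let $X=-s\theta(s/s_0)$ on the stars $\CB_k$, with the edges oriented outwards, and
$X=0$ elsewhere. Then $X'\ge-1$. Let $A=-i(Z+\frac12\operatorname{div}Z)$ be the
generator of the flow of
\[
Z=\sum_kq_k\p_{q_k}+\sum_jX(x_j)\p_j.
\]
The group $e^{i\tau A}$ preserves $Q$, and $\gh[e^{i\tau A}u]$ is continuously
differentiable in $\tau$. So $A$ is admissible, with $A_n=n\sin(A/n)$. Near a vertex
$o_k$ the terms $-\p_j^2$, $q_k\delta_{o_k}$ and $q_k^2$ all scale in the same way
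under the flow, and $p_k^2$ scales in the opposite way. Therefore
\begin{equation}\label{vir}
\dot A[u]=2\|\bp u\|^2+2\sum_j\|(1+X'(x_j))^{1/2}\p_ju\|^2-2\gh[u]+O(\|u\|^2).
\end{equation}
Put
\[
\lambda=\frac1r\Bigl(\frac r{r+R}\Bigr)^4,\quad\varkappa=\frac{8R}{r+R},\quad
\lambda_1=\varkappa^{1/2}\lambda,\quad
\varpi^2=\Bigl(\frac1r+\frac\varkappa t\Bigr)r^2\lambda^2,
\]
and $u=\lambda\psi_t$, $u_1=\lambda_1\psi_t$,
$\mathcal R=\|\varpi\psi_t\|^2+\|\varpi H\psi_t\|^2$. By \eqref{wt}, $u$ and $u_1$
are bounded in $Q$ by $C_E\|\psi\|$. Also, $|\gh[u]|+\|u\|^2$ and
$|\gh[u_1]|+\|u_1\|^2$ are $O(\mathcal R)$.

We have $\nabla\lambda=(\varkappa/2-1)\lambda\bq/r^2$ and
$|\p_t\lambda|\le\varkappa\lambda/t$. So the source term in the equation for $u$ is
\[
u^\sharp=(\varkappa/2-1)r^{-2}\,\bq\cdot\bp u+O(r^{-2}+\varkappa/t)u.
\]
Pointwise, $Au=\bq\cdot\bp u+O(|\nabla_xu|+|u|)$. Hence
\[
2\re(\overline{u^\sharp}Au)\ge(\varkappa-2)r^{-2}|\bq\cdot\bp u|^2
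-C(r^{-1}+\varkappa/t)\bigl(|\nabla_xu|^2+|\bp u|^2+r^2|u|^2\bigr).
\]
The integral of the last term is $O(\mathcal R)$, by \eqref{wt} with the weight
$\varpi/r$. Since $\min(2,\varkappa)\ge\varkappa/4$, \eqref{der} and \eqref{vir} give
\[
\frac d{dt}A[u]\ge\tfrac14\|\varkappa^{1/2}\bp u\|^2-C\mathcal R.
\]
Next, take $B$ from Proposition \ref{B}, with a fixed small $\eps$. Both
$\|\bp u_1\|^2$ and $\|ru_1^\sharp\|^2$ are at most
$C\|\varkappa^{1/2}\bp u\|^2+C\mathcal R$. So \eqref{der} and \eqref{B3} give
\[
-\frac d{dt}B[u_1]\ge c\|u_1\|_Q^2-C\|\varkappa^{1/2}\bp u\|^2-C\mathcal R.
\]
Thus, for large $C_2$, the bounded quantity $C_2A[u]-B[u_1]$ has derivative at least
$c\|r\lambda_1\psi_t\|^2-C\mathcal R$.

Note that $1/r=\frac18\varkappa(1/r+1/R)$. Hence for each $\delta>0$ we have
$\varpi^2\le\delta r^2\lambda_1^2+C_\delta R^{-8}$ once $t$ and $R$ are large, say
for $t\ge t_0$. Bounded ranges of $t$ and bounded constants $R$ need no proof. Let
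$\mathcal I$ be the supremum of $\int_{t_0}^T\|r\lambda_1\psi_t\|^2dt$ over the unit
vectors $\psi\in\CH_E$. It is finite. Since $H$ preserves $\CH_E$,
\[
\mathcal I\le C_E\Bigl(1+\delta\mathcal I+C_\delta\int_{t_0}^TR^{-8}dt\Bigr).
\]
We take $\delta<1/2C_E$ and note that $r\lambda_1\ge c$ for $R/2\le r\le4R$.
\end{proof}

\begin{cor}\label{eig}
The normalized eigenvectors of $H$ with eigenvalues in $[-E,E]$ form a bounded subset
of $Q$. The set of eigenvalues is bounded below.
\end{cor}

\begin{proof}
For such an eigenvector $\varphi$, letting $T\to\infty$ gives
$\|\one(R\le r\le2R)\varphi\|^2\le C_ER^{-8}$. So $\|r\varphi\|\le C_E$, and
\eqref{wt} with $\lambda=\theta(r/n)$ gives the first claim. The second follows from
$\dot A[\varphi]=0$ and \eqref{vir}.
\end{proof}

\section{Capture}\label{capture}

\subsection{The comparison operator.}
Fix $k$ and a set $S$ supercritical for $k$. As before, let $q=q_k$, $\g=\g_k(|S|)$,
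$w=p-\g q$ and $h=\frac12(p^2-\g^2q^2)$. Let $H^\flat$ be the operator \eqref{H} for
the particles outside $S$ and the other oscillators, with the potential $V^S$ and the
Dirichlet condition at $o_k$. It belongs to our class. The objects related to it are
marked by $\flat$. Put $H'=h+H^\flat$ in $L^2(\R)\otimes\CH^\flat$. Its group
preserves the form space $Q'$, defined in the same way as $Q$. In $\CN^\flat$ the
variable $q$ is treated as a parameter.

Put $z=q+w/2\g$. Then $[z,w]=i$ and $h=\frac\g2(zw+wz)$. The unitary operator
$\CV=e^{iw^2/4\g}e^{i\g q^2/2}$ transforms the pair $q,p$ into $z,w$, and
\begin{equation}\label{dil}
e^{-ith}\CV a=\CV\bigl(e^{-\g t/2}a(e^{-\g t}\,\cdot\,)\bigr).
\end{equation}
So the evolution multiplies $z$ by $e^{\g t}$ and $w$ by $e^{-\g t}$. Define
\[
J=\zeta(q)\bigotimes_{j\in S}|e\ra\otimes\bigotimes_{j\notin S}Y:\quad
L^2(\R)\otimes\CH^\flat\to\CH.
\]
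By Lemma \ref{Y}, $J$ maps $Q'$ to $Q$ and $J^*$ maps $Q$ to $Q'$. We have
$\hat\g_kJ=\g J$, and $J$ intertwines the operators $\hat\g_l$, $l\ne k$. Hence
\eqref{Y1} and \eqref{Y2} give
\begin{equation}\label{NJ}
\CN(J\phi)\le C\bigl(\CN^\flat(\phi)+\|w\phi\|\bigr),\qquad
\CN^\flat(J^*\psi)+\|wJ^*\psi\|\le C\CN(\psi).
\end{equation}

\begin{lem}\label{err}
For $\psi\in Q$ and $\phi\in Q'$,
\[
|\gh[\psi,J\phi]-\gh'[J^*\psi,\phi]|\le
C\CN(\psi)\bigl(\CN^\flat(\la q\ra^{-1/4}\phi)+\|\la q\ra^{-1}w\phi\|\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{quasi}, the particles of $S$ contribute $-|S|\kappa^2$ and an exponentially
small error. This turns $\frac12\omega^2q^2$ into $-\frac12\g^2q^2$. The other
particles are handled by \eqref{Y3}. We have $VJ-JV^S=O(q^{-1/2})$, and the other
oscillators commute with $J$. There remains the contribution of $p^2/2$, namely
\[
\tfrac12\la\p_q\psi,(\p_qJ)\phi\ra-\tfrac12\la(\p_qJ)^*\psi,\p_q\phi\ra.
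\]
Write $\p_qJ=J_1+J_2$, where in $J_1$ the derivative falls on the factors $|e\ra$.
Integrating by parts, we bring this expression to the form
\[
-\la J_1^*\psi,\p_q\phi\ra+\la\p_q\psi,J_2\phi\ra+O(\|\psi\|\|\la q\ra^{-2}\phi\|).
\]
Since $e^1\perp e$, Lemma \ref{trace} gives $\|q^2J_1^*\psi\|\le C\CN(\psi)$.
Together with $p=w+\g q$, this estimates the first term. For the second we use
$\|\la q\ra^{-1}p\psi\|\le C\CN(\psi)$ and the bound
$\|qJ_2\phi\|\le C\CN^\flat(\la q\ra^{-1/2}\phi)$, which follows from \eqref{Y1}.
\end{proof}

\begin{lem}\label{cook}
Let $R\ge1$. Let $\Theta$ be a contraction in $L^2(\R)$ with
$\Ran\Theta\subset\Ran\one(z\ge R)$ and $\|w^2\Theta\|\le CR^{1/2}$. If $\psi\in Q$
and $\phi,\Theta\phi\in Q'$, then for all $t\ge0$
\[
|\la\psi_t,Je^{-itH'}\Theta\phi\ra-\la\psi,J\Theta\phi\ra|
\le C'R^{-1/8}\CN(\psi)\CN^\flat(\phi).
\]
\end{lem}

\begin{proof}
If $u\in\Ran\one(z\ge R_1)$ with $R_1\ge1$, then $u=(q+w/2\g)z^{-1}u$. Hence
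$\|\la q\ra^{-1}u\|\le CR_1^{-1}(\|u\|+\|wu\|)$. With $R_1=Re^{\g t}$ this gives
\[
\|\la q\ra^{-1}e^{-ith}\Theta\|+\|\la q\ra^{-1}we^{-ith}\Theta\|
\le CR^{-1/2}e^{-\g t}.
\]
By H\"older's inequality,
\begin{equation}\label{quarter}
\|\la q\ra^{-1/4}e^{-ith}\Theta\|\le CR^{-1/8}e^{-\g t/4}.
\end{equation}
Apply Lemma \ref{err}, and Theorem \ref{growth} for both $H$ and $H^\flat$. The time
derivative of the first scalar product is then at most
$C_\eps R^{-1/8}e^{(2\eps-\g/4)t}\CN(\psi)\CN^\flat(\phi)$ in absolute value. It is
integrable for small $\eps$.
\end{proof}

\subsection{The wave operators for capture.}

\begin{prop}\label{cap}
The limit $\Omega_{k,S}=\slim_{t\to+\infty}e^{itH}Je^{-itH'}\CV$ exists on
$L^2(\R_+)\otimes\CH^\flat$ and is isometric. Suppose that Theorem \ref{main} holds
for $H^\flat$. Then $\Omega_\gc$ exists for all channels with $k\in\CK$ and $S_k=S$,
and their ranges span $\Ran\Omega_{k,S}$.
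\end{prop}

\begin{proof}
Let $\phi=\CV a\otimes\varphi$ with $a\in C_0^\infty(\R_+)$ and $\varphi\in Q^\flat$.
Put $\phi_s=e^{-isH'}\phi$. The rank one projection $\Theta$ onto $e^{-ish}\CV a$
satisfies the conditions of Lemma \ref{cook} with $R=ce^{\g s}$. By \eqref{Y1},
\eqref{quarter} and Theorem \ref{growth}, the factors $Y$ in $J\phi_s$ can be omitted
as $s\to\infty$. So can the factor $e^{iw^2/4\g}$ in \eqref{dil}, because
$\|w\phi_s\|\to0$. Thus
\begin{equation}\label{asy}
J\phi_s=e^{-\g s/2+i\g q^2/2}a(e^{-\g s}q)\prod_{j\in S}e_{k,q}(x_j)\cdot
e^{-isH^\flat}\varphi+o(1).
\end{equation}
In particular, $u(s)=e^{isH}J\phi_s$ satisfies $\|u(s)\|\to\|\phi\|$. Apply Lemma
\ref{cook} to the vectors $J\phi_s$ and $\phi_s$. By \eqref{NJ} and Theorem
\ref{growth}, we get $\la u(s),u(s+t)\ra=\|u(s)\|^2+o(1)$ uniformly in $t\ge0$. So
$u(s)$ converges. By density, \eqref{asy} holds for all $a$ and $\varphi$.
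Substituting the channel asymptotics of $e^{-isH^\flat}\varphi$, we obtain \eqref{U}
and the last assertion.
\end{proof}

\begin{prop}\label{tight}
If $\psi\in\CH_E$ is orthogonal to the ranges of all the operators $\Omega_{k,S}$,
then
\begin{equation}\label{T}
\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\int_1^T\|\one(r\ge R)\psi_t\|^2dt=0.
\end{equation}
\end{prop}

\begin{proof}
First let $\psi\in Q$ be arbitrary. Fix $\eta>0$ and put $R=e^{\eta t}$,
\[
\Theta=\zeta(z/R)\theta(w/R^{1/4}),\qquad\phi=\Theta^*J^*\psi_t.
\]
Apply Lemma \ref{cook} to $\psi_t$ and $\phi$, and let the time in that lemma tend to
infinity. By \eqref{NJ} and Theorem \ref{growth},
\[
\|\phi\|^2=\la\psi_t,J\Theta\phi\ra
=\la\psi_t,\Omega_{k,S}\CV^*\Theta\phi\ra+O(e^{(2\eps-\eta/8)t}).
\]
The range of $\Omega_{k,S}$ reduces $H$. Hence
$\limsup_{t\to\infty}\|\phi\|\le\|\Omega_{k,S}^*\psi\|$.

The Weyl relations give $\|(e^{isz}-e^{isq})u\|\le C(|s|\|wu\|+s^2\|u\|)$. By Fourier
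transformation,
\[
\|(\Theta^*-\zeta(q/R))u\|\le CR^{-1/4}(\|u\|+\|wu\|).
\]
By \eqref{Y2}, $\|\zeta(q/R)(J^*-I_S)\psi_t\|\le CR^{-1/2}\CN(\psi_t)$. Therefore
$\phi-\zeta(q/R)I_S\psi_t\to0$. Moreover,
$\|\one(|q_k|\ge R)(1-\Pi_k)\psi_t\|\le\CN(\psi_t)/R\to0$. Summing over $k$ and the
supercritical sets $S$, we find that for every $\eta>0$
\[
\limsup_{t\to\infty}\|\one(r\ge e^{\eta t})\psi_t\|\le\sum_{k,S}\|\Omega_{k,S}^*\psi\|.
\]
By density this holds for all $\psi\in\CH$. For the vector in the proposition the
right-hand side vanishes. Now fix $R$, cover the interval $[R,e^{\eta T}]$ by
$O(\eta T)$ dyadic intervals, and apply Proposition \ref{shell} to each. We see that
the upper limit in \eqref{T} is at most $C_E(\eta+R^{-8})\|\psi\|^2$.
\end{proof}

\section{Escape along the leads}\label{leads}

\subsection{Bounded propagation observables.}
Fix a real function $g$ with $g(0)=1$ whose Fourier transform is in $C_0^\infty$. The
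function $f(s)=\int_0^sg^2$ is bounded and strictly increasing. Orient the leads
outwards and put $D_j=-i\p_j$, $\xi_j=\rho(x_j)/t$. We use two types of self-adjoint
operators $\Phi$. Each comes with a form $W$ and a time scale $\tau$.

\smallskip\noindent
(I) Let $M$ be one of the functions of Lemma \ref{convex}. Put $\tau=t$,
\[
\Phi=M(\xi)-\xi\cdot\nabla M(\xi)+\nabla M(\xi)\cdot D+D\cdot\nabla M(\xi),\qquad
W=(2D-\xi)\cdot\nabla^2M(\xi)(2D-\xi)\ge0.
\]
(II) Let $X_0=\rho\,\zeta(\rho)$ and
$A_0=\frac12\sum_j(X_0(x_j)D_j+D_jX_0(x_j))$. For $T\le t\le2T$ put $\tau=T$,
\[
\Phi=A_0/T,\qquad
W=i[H,A_0]=\sum_j\bigl(2D_jX_0'(x_j)D_j-\tfrac12X_0'''(x_j)-X_0(x_j)\p_jV\bigr).
\]
Let $F=\theta(r/t^{1/4})$. For $\psi\in\CH_E$ put
\[
\nu_\psi(t)=\|\one(\tfrac12\le rt^{-1/4}\le4)\psi_t\|
+\|\one(\tfrac12\le rt^{-1/4}\le4)H\psi_t\|+t^{-(1+\mu)/2}\|\psi\|.
\]
By Proposition \ref{shell}, $\int_1^\infty\nu_\psi^2dt\le C_E\|\psi\|^2$.

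\begin{lem}\label{prop}
In both cases, for $\phi,\psi\in\CH_E$,
\[
\frac d{dt}\la F\phi_t,f(\Phi)F\psi_t\ra
=\tau^{-1}W[g(\Phi)F\phi_t,g(\Phi)F\psi_t]+O(\nu_\phi\nu_\psi).
\]
\end{lem}

\begin{proof}
Let a dot denote $\p_t+i[H,\cdot\,]$. In case (I),
\[
\dot\Phi=t^{-1}W-t^{-3}(\Delta^2M)(\xi)-2\nabla M(\xi)\cdot\nabla_xV.
\]
By Lemma \ref{convex}(a), the contribution of $V_{ij}$ to the last term vanishes
unless $\dist(x_i,x_j)\ge\delta t$. That of $V_j$ vanishes unless $\rho(x_j)\ge vt$.
So in both cases $\dot\Phi=\tau^{-1}W+O(t^{-1-\mu})$, with a bounded remainder.

The operator $e^{is\Phi}$ is a flow followed by a multiplication. For bounded $s$ it
is uniformly bounded on $Q$, and its commutators with the $\p_j$ are $O(|s|)$ as maps
$Q\to\CH$. So $f(\Phi)$ and $g(\Phi)$ are uniformly bounded on $Q$. Moreover,
$e^{is\Phi}We^{-is\Phi}-W=O(1/\tau)$ as a form on $Q$. In case (I) this holds because
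all the coefficients are bounded and vary on the scale $t$. In case (II) it holds
because $[W,A_0]$ is bounded on $Q$, by \eqref{sr}.

Write $g(x)^2=\int\hat k(s)e^{isx}ds$ with $\hat k\in C_0^\infty$. By Duhamel's
formula,
\begin{align*}
f(\Phi)^{\textstyle\cdot}
&=\int\hat k(s)\int_0^1e^{i\sigma s\Phi}\dot\Phi\,e^{i(1-\sigma)s\Phi}d\sigma\,ds\\
&=\tau^{-1}g(\Phi)Wg(\Phi)+O_Q(t^{-2})+O(t^{-1-\mu}),
\end{align*}
where $O_Q$ refers to the norm of a form on $Q$. By \eqref{wt},
$\|F\psi_t\|_Q\le C_Et^{1/4}\|\psi\|$ and $\|\dot F\psi_t\|\le C\nu_\psi$. Finally,
$\dot F\psi_t$ is supported where $1\le rt^{-1/4}\le2$, and $f(\Phi)$ commutes with
functions of $r$. So the terms with $\dot F$ are also $O(\nu_\phi\nu_\psi)$.
\end{proof}

In case (I), integration gives
\begin{equation}\label{graf}
\int_1^\infty W[g(\Phi)F\psi_t]\,\frac{dt}t\le C_E\|\psi\|^2,\qquad\psi\in\CH_E.
\end{equation}

\subsection{Separation of the escaping particles.}

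\begin{prop}\label{esc}
Suppose that Theorem \ref{main} holds for fewer than $N$ particles. Then $\Omega_\gc$
exists for all channels with $\CK=\emptyset$. If $\psi\in\CH_E$ is orthogonal to
their ranges, then for all $v_0,R>0$
\begin{equation}\label{Z}
\bigl\|\one\bigl(\max_j\rho(x_j)\ge v_0t\bigr)\theta(r/R)\psi_t\bigr\|\to0,
\qquad t\to+\infty.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\G$ has leads. Fix $S\ne\emptyset$ and $v>0$. Let $\Phi_0,\Phi_1$
be the operators (I) built from the functions $M_0,M_1$, and put
$\Lambda=f(\Phi_1)-f(\Phi_0)$. The flows have bounded speed, and only bounded values
of $s$ occur in the representation of $f(\Phi_\sigma)$. Hence $\Lambda$ acts within a
bounded distance from the set where $M_1(\xi)\ne M_0(\xi)$. By Lemma
\ref{convex}(b), the particles of $S$ are there at distance $\ge ct$ from the
vertices and from all the other particles.

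\emph{Step 1: comparison dynamics.} Take one copy of $\R$ for each lead. Let
$H^\circ$ describe the particles outside $S$ on $\G$, coupled to all the oscillators,
and the particles of $S$ on the disjoint union of these lines. The latter feel only
the pair potentials between particles on the same line. This is a direct summand of
an operator \eqref{H} on the disjoint union of $\G$ and the lines. Connectedness has
not been used so far, so Lemma \ref{prop} and \eqref{graf} apply to $H^\circ$. By
separation of variables, the hypothesis and Proposition \ref{line}, $H^\circ$ has a
complete system of wave operators $\Omega_\gc^\circ$.

Let $\iota$ multiply by $\prod_{i\in S}\zeta(\rho(x_i))$ and then transfer each
particle of $S$ from its lead to the positive half of the corresponding line. For
large $t$, $\iota$ intertwines the operators $\Phi_\sigma$ and the forms $W_\sigma$
of the two systems. On the set where $\Lambda$ acts, it intertwines $H$ and $H^\circ$
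up to $O(t^{-1-\mu})$. Put
\[
\mathcal Z(t)=e^{itH^\circ}F\iota\Lambda Fe^{-itH}.
\]
For $\phi\in\CH_E^\circ$ and $\psi\in\CH_E$, the proof of Lemma \ref{prop} gives
\[
\frac d{dt}\la\phi,\mathcal Z(t)\psi\ra=\sum_{\sigma=0,1}\frac{(-1)^{1-\sigma}}t\,
W_\sigma^\circ[g(\Phi_\sigma^\circ)F\phi_t,\iota g(\Phi_\sigma)F\psi_t]
+O(\nu_\phi\nu_\psi).
\]
We use the Cauchy--Schwarz inequality and \eqref{graf} for both systems. The integral
of this expression over $[t_1,t_2]$ tends to zero as $t_1,t_2\to\infty$, uniformly in
one of the two vectors from the unit ball when the other is fixed. Consequently, for
every $E$,
\begin{equation}\label{ds}
\one(|H^\circ|\le E)\mathcal Z(t)\quad\text{and}\quad\one(|H|\le E)\mathcal Z(t)^*
\quad\text{converge strongly.}
\end{equation}

\emph{Step 2: action on the channels.} Let $\gc$ be a channel of $H^\circ$ and
$a\in C_0^\infty$. If $\CK\ne\emptyset$, then $FU^\circ_\gc(t)a\to0$. If some cluster
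moves along the negative half of a line, then $\iota^*U_\gc^\circ(t)a\to0$. In both
cases $\mathcal Z(t)^*\Omega_\gc^\circ a\to0$. Otherwise $\gc$ is identified with a
channel of $H$. Let $M^\gc(v_1,\dots,v_m)$ be the value of $M$ at the point with
$\xi_j=v_l$ for $j\in C_l$ and $\xi_j=0$ for the other particles. We claim that
\begin{equation}\label{act}
\mathcal Z(t)^*\Omega_\gc^\circ a
-e^{itH}U_\gc(t)\bigl(f(M_1^\gc)-f(M_0^\gc)\bigr)a\to0.
\end{equation}
It suffices to show that $f(\Phi)U_\gc(t)a-U_\gc(t)f(M^\gc)a\to0$. For this purpose
the eigenvectors in \eqref{U} may be replaced by smooth compactly supported
functions. Then, for large $t$, $\p_jM(\xi)$ vanishes for the residual particles and
is the same for all particles of a cluster. The operator
$\sum_{j\in C_l}(2D_j-\xi_j)=-2i\p_{y_l}-|C_l|y_l/t$ annihilates
$e^{i|C_l|y_l^2/4t}$. Hence $\Phi U_\gc(t)a=U_\gc(t)M^\gc a+O(1/t)$. Applying this to
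the amplitudes $e^{isM^\gc}a$ and using Duhamel's formula, we obtain the claim.

\emph{Step 3: existence.} For $m=0$ there is nothing to prove. Given a channel of $H$
with $\CK=\emptyset$ and $m\ge1$, let $S$ be the union of its clusters. Choose $v$ so
that all $v_l>2v$ on the support of $a$. By Lemma \ref{convex}(c), the smooth factor
multiplying $a$ in \eqref{act} is positive there. So \eqref{ds} shows that
$\one(|H|\le E)e^{itH}U_\gc(t)a$ converges for every $E$ and every $a\in C_0^\infty$.
The vectors $U_\gc(t)a$ can be approximated, uniformly in large $t$, by families
bounded in $Q$. Therefore \eqref{loc} allows us to remove the projection.

\emph{Step 4: proof of \eqref{Z}.} By Step 2 and the completeness for $H^\circ$, we
have $\mathcal Z(t)\psi\to0$ weakly. By \eqref{ds} and \eqref{loc}, the scalar
product of $F\iota\Lambda F\psi_t$ with any family bounded in $Q^\circ$ then tends to
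zero. Put
\[
\Xi=\prod_{i\in S}\zeta(\xi_i/3v)\prod_{j\notin S}\theta(2\xi_j/v),\qquad
u_t=\Xi\,\theta(r/R)\psi_t.
\]
By \eqref{wt}, $u_t$ is bounded in $Q$. We take the family
$\iota\,\Xi\,\theta(r/R)u_t$. By Lemma \ref{convex}(c), on functions supported in the
support of $\Xi$ and for large $t$,
\[
\Lambda=\Lambda_0\Bigl(\sum_{i\in S}D_i\Bigr),\qquad
\Lambda_0(s)=f(2s-c_0+\delta)-f(2s-c_0)>0.
\]
This operator commutes with $\Xi$ up to $O(1/t)$. Hence
$\la u_t,\Lambda_0(\sum D_i)u_t\ra\to0$. Since $\sum D_iu_t$ is bounded, it follows
that $u_t\to0$.

Finally, let $\max_j\xi_j\ge v_0$. One of the $N+1$ disjoint intervals $(v/2,6v)$,
with $v=12^{-l}v_0$ and $1\le l\le N+1$, contains no $\xi_j$. For this $v$ and
$S=\{i:\xi_i\ge6v\}$ we have $\Xi=1$. This proves \eqref{Z}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{spec}}\label{end}

\subsection{States in which nothing runs away.}

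\begin{prop}\label{pp}
If $\psi\in\CH_E$ satisfies \eqref{T} and \eqref{Z}, then its spectral measure is
pure point.
\end{prop}

\begin{proof}
Fix a non-negative $\varsigma\in C_0^\infty(1,2)$ with integral $1$. Let $\E_T$
denote the average over $t$ with the weight $T^{-1}\varsigma(t/T)$.

\emph{Step 1: the mean virial vanishes.} Take $\Phi$ and $W$ as in (II), and put
$\psi'_t=g(\Phi)F\psi_t$. By \eqref{T} and \eqref{Z}, for large $R$ and any $v>0$ the
vector $\psi_t$ is close, in the mean over $[T,2T]$ with $T$ large, to
\[
u_t=\theta(r/R)\prod_j\theta(\xi_j/v)\,\psi_t.
\]
By \eqref{wt}, $\|\Phi u_t\|\le C_R(v+1/T)$. Let $T\to\infty$, then $v\to0$, then
$R\to\infty$. We see that $f(\Phi)F\psi_t$ and $\psi'_t-\psi_t$ tend to zero in the
mean over $[T,2T]$. Integrating the identity of Lemma \ref{prop} against
$\varsigma(t/T)$, we get
\begin{equation}\label{mean}
\E_TW[\psi'_t]\to0,\qquad\E_T\|\psi'_t-\psi_t\|^2\to0.
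\end{equation}

\emph{Step 2: clusters.} Put $\ell_{ij}=\dist(x_i,x_j)$ and $\ell_{0j}=\rho(x_j)$.
Choose $T_n\to\infty$ so that, with $\E_n=\E_{T_n}$, all the numbers
$\E_n\|\one(\ell_{ij}\le R)\psi_t\|^2$, $R\in\mathbb N$, converge. If
$L_n\to\infty$ slowly enough, then
\begin{equation}\label{gap}
\lim_{R\to\infty}\limsup_{n\to\infty}
\E_n\|\one(R\le\ell_{ij}\le2L_n)\psi_t\|^2=0,\qquad0\le i<j\le N.
\end{equation}
Let $\ga$ be a set of pairs from $\{0,\dots,N\}$. Let $\chi_\ga$ be the product of
the functions $\cos(\frac\pi2\zeta(\ell_{ij}/L_n))$ over the pairs in $\ga$ and of
the functions $\sin(\frac\pi2\zeta(\ell_{ij}/L_n))$ over the other pairs. Then
$\sum\chi_\ga^2=1$ and $\nabla\chi_\ga=O(1/L_n)$. If $\ga$ is not an equivalence
relation, then $\E_n\|\chi_\ga\psi_t\|^2\to0$ by \eqref{gap} and the triangle
inequality. We discard such $\ga$.

Any other $\ga$ divides the particles into a \emph{core}, the class of $0$, and
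clusters. Where $\chi_\ga\ne0$, each cluster lies on a single lead. We split
$\chi_\ga$ according to these leads and include them in the index $\ga$. Extending
the leads to lines, we regard $\chi_\ga\psi_t$ as a state of a system with the
Hamiltonian
\[
H_\ga=H^\ga+T_\ga.
\]
Here $T_\ga\ge0$ is the kinetic energy of the centres of the clusters. The operator
$H^\ga=\sum_lH^{\ga,l}$ acts in a tensor product $\CH^\ga$. Its terms are the
operator \eqref{H} for the core and all the oscillators, and the operators $H^C$ of
the clusters.

Let $W^{\ga,l}$ be the form $W$ of the core, or the commutator $i[H^C,\cdot\,]$ with
the generator of dilations in $\CH^C$. These forms are semibounded and closable. They
vanish on the eigenvectors of $H^{\ga,l}$. For the core this follows from Corollary
\ref{eig} and \eqref{der}, since $A_0$ is admissible for the same reason as $A$. For
a cluster it is the usual virial theorem. By \eqref{sr}, on the support of $\chi_\ga$
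\begin{equation}\label{near}
H=H_\ga+O(1/L_n),\qquad W=\sum_lW^{\ga,l}+2T_\ga+O(1/L_n).
\end{equation}
Differentiating in $s$, we deduce that
$\|e^{-isH_\ga}\chi_\ga u-\chi_\ga e^{-isH}u\|^2\le C_sL_n^{-1}\|u\|_Q^2$. Take
$u=\theta(r/R)\psi_t$ and use \eqref{T}. For each fixed $s$ we obtain
\begin{equation}\label{evol}
\E_n\|e^{-isH_\ga}\chi_\ga\psi_t-\chi_\ga\psi_{t+s}\|^2\to0.
\end{equation}

\emph{Step 3: limiting density matrices.} Let $\varrho_{\ga,n}$ be the operator in
$\CH^\ga$ obtained from $\E_n|\chi_\ga\psi_t\ra\la\chi_\ga\psi_t|$ by taking the
partial trace over the centres of the clusters. By \eqref{T} and \eqref{gap}, the
distributions of the variables of $\CH^\ga$ are tight. The vectors
$\chi_\ga\theta(r/R)\psi_t$ are bounded in $Q$. So, by Rellich's theorem, for every
$\eps>0$ there is a finite rank projection $P_\eps$ with
$\limsup_n\tr((1-P_\eps)\varrho_{\ga,n})\le\eps$. Passing to a subsequence, we may
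assume that $\varrho_{\ga,n}\to\varrho_\ga$ in trace norm.

A shift of time by $s$ changes the averages by $O(s/T_n)$. Hence, by \eqref{evol},
$\varrho_\ga$ commutes with $e^{-isH^\ga}$. Being of trace class, it is a mixture of
eigenvectors of $H^\ga$. For the same reason its reduction to each tensor factor is a
mixture of eigenvectors of $H^{\ga,l}$. By monotone convergence,
\begin{equation}\label{mono}
\tr\bigl(\varrho_\ga\min(W^{\ga,l},R)\bigr)\to0,\qquad R\to\infty.
\end{equation}

\emph{Step 4: the clusters are at rest.} By the localization formula, $W[\psi'_t]$
equals the sum of all $W[\chi_\ga\psi'_t]$ up to $O(L_n^{-2})$. Since $W\ge-C$, the
discarded indices can be omitted from a lower bound. So \eqref{mean} and \eqref{near}
give, for every $R$,
\[
0\ge\sum_{\ga,l}\tr\bigl(\varrho_\ga\min(W^{\ga,l},R)\bigr)
+2\limsup_n\sum_\ga\E_n\la\chi_\ga\psi_t,\min(T_\ga,1)\chi_\ga\psi_t\ra.
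\]
By \eqref{mono} the last term is zero. Therefore
$\E_n\|(e^{-isT_\ga}-1)\chi_\ga\psi_t\|^2\to0$. Together with \eqref{evol}, this
yields
\[
\la\psi,e^{-isH}\psi\ra=\lim_n\sum_\ga\E_n\la\chi_\ga\psi_t,\chi_\ga\psi_{t+s}\ra
=\sum_\ga\tr\bigl(\varrho_\ga e^{-isH^\ga}\bigr).
\]
The right-hand side is the Fourier transform of a pure point measure.
\end{proof}

\subsection{End of the proof.}
We prove Theorem \ref{main} by induction on $N$. For $N=0$ the operator is a sum of
harmonic oscillators, and the statement is trivial. Let $N\ge1$. By Propositions
\ref{cap} and \ref{esc}, all the wave operators exist. It is seen from \eqref{U} that
$\|U_\gc(t)a\|\to\|a\|$ and $U_\gc(t+s)a-U_\gc(t)e^{-isH_\gc}a\to0$. This gives the
isometry and the intertwining property.

The states \eqref{U} of two different channels are asymptotically orthogonal. If the
channels differ only in the eigenvectors, this is clear. Otherwise the states
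concentrate on disjoint sets of configurations. Indeed, $\CK$ is the set of those $k$
for which $q_k\to\infty$, and $S_k$ is the set of particles converging to $o_k$. The
escaping particles are those with $\rho\to\infty$, and each of them stays on its
lead. Two of them belong to one cluster exactly when their distance stays bounded in
probability, since the velocities $v_l$ are distinct almost everywhere.

The orthogonal complement of all the ranges reduces $H$. Let $\psi\in\CH_E$ belong to
it. By Propositions \ref{cap}, \ref{tight} and \ref{esc}, $\psi$ satisfies \eqref{T}
and \eqref{Z}. By Proposition \ref{pp} it lies in the pure point subspace. But the
eigenvectors are among the channels, so $\psi=0$. Since $E$ is arbitrary, Theorem
\ref{main} is proved.

It follows that $H$ is unitarily equivalent to $\bigoplus H_\gc$. The operator
$H_\gc$ has purely a.c. spectrum $\R$ if $\CK\ne\emptyset$. It has purely a.c.
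spectrum $[E_\gc,\infty)$ if $\CK=\emptyset$ and $m\ge1$. Channels with
$\CK\ne\emptyset$ exist exactly when $2Nb_k^2>\omega_k^2$ for some $k$, since one may
take $S_k=\{1,\dots,N\}$. This proves parts 1) and 2) of Theorem \ref{spec}. If $\G$
is compact, then $Q$ is compactly embedded in $\CH$, and $m=0$ in every channel. So
part 3) follows from Corollary \ref{eig} and \eqref{U}. \qed

\end{document}
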